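\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem*{rem}{Remark}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Fac}{\mathcal{F}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\sym}[1]{\mathfrak{S}_{#1}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\GL}{\operatorname{GL}}

\begin{document}
\title[Complexities of simple modules with few parts]{The complexities of the simple modules\\ of the symmetric groups\\ labelled by partitions with few parts}
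\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in characteristic $p$, the complexity of the simple module $D^\lambda$ of a symmetric group equals the $p$-weight of $\lambda$ whenever $\lambda$ has fewer than $p$ parts, with no restriction on the weight. More generally, this holds whenever the length of $\lambda$ exceeds that of its $p$-core by less than $p$ and the components of its $p$-quotient are $p$-regular.
\end{abstract}

\maketitle

\section{Introduction}

The modules of a finite group in characteristic $p$ can rarely be classified, and much of modular representation theory is concerned instead with their invariants. One of the most basic is the complexity of Alperin and Evens, which is the rate of growth of a minimal projective resolution. It is also the dimension of the cohomological variety of the module, and it bounds from below the $p$-rank of a vertex.

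For a symmetric group, the complexity of a simple module $D^\lambda$ is at most the $p$-weight $w$ of $\lambda$, and one would like to know when this bound is attained. It is attained by the completely splittable modules (Hemmer and Nakano \cite{HN}) and, for odd $p$, by the simple Specht modules (Lim \cite{Lim} for hooks, Danz and Lim \cite{DL} in general). Lim and Tan \cite{LT} proved that it is attained throughout the Rouquier blocks with $w<p$ and, for odd $p$, by every simple module of weight $2$ other than $D^{(p+1,1^{p-1})}$. They also showed, for odd $p$ and $w\geq2$, that $D^{((w-1)p+1,1^{p-1})}$ has complexity less than $w$; this family was studied further in \cite{LW,Wang}. Jiang \cite{Jiang} treated the two-part partitions whose second part is small, namely less than $2p$ when $p$ is odd, or equal to $2p$ when $p>3$.

Each of these results rests on a detailed description of the modules concerned. No such description is available in general, even for partitions with at most $N$ parts where $N<p$. By a theorem of Erdmann \cite{Erdmann}, the characters of these modules determine those of the simple $\GL_N$-modules, and Williamson \cite{Williamson} has shown that Lusztig's formula for the latter can fail for primes that are exponentially large in $N$.

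In this paper, we find the complexities without knowing the characters. Our first result is that $D^\lambda$ has complexity $w$ for \emph{every} partition $\lambda$ with fewer than $p$ parts. The weight is arbitrary, so the defect groups need not be Abelian. This contains the case of completely splittable modules, and it settles all two-part partitions when $p$ is odd. The bound on the number of parts is best possible, since $((w-1)p+1,1^{p-1})$ has exactly $p$ parts. In fact we prove more (Theorem \ref{T:main}): if $\lambda$ has $p$-core $\kappa$, then $D^\lambda$ has complexity $w$ provided that
\[
l(\lambda)<l(\kappa)+p
\]
and the components of the $p$-quotient of $\lambda$ are $p$-regular.

Our second group of results concerns the blocks of Abelian defect, where the condition on the $p$-quotient is automatic. We show that all the simple modules of such a block have complexity $w$ as soon as its $p$-core satisfies the first, or the last, of the $p-1$ inequalities that define a Rouquier block. We also show that for fixed $w$ the proportion of simple modules of complexity $w$ tends to $1$ as $p$ grows, uniformly over all blocks of weight $w$. The complexities of the simple modules not covered by these results remain undetermined here.

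The proof has two steps. As in the work of Doty, Erdmann and Nakano \cite{DEN} and of Cohen, Hemmer and Nakano \cite{CHN}, we compute symmetric group cohomology over the Schur algebra, where the homology of $\sym{p}$ on $V^{\otimes p}$ is made up of copies of the Frobenius twist $V^{(1)}$. The first step is to show that, under the condition on $l(\lambda)$, these copies split apart in a suitable quotient of the derived category. The problem is thereby reduced to the non-vanishing of certain extension groups between a tensor power of $V^{(1)}$ and a simple module. The second step proves this non-vanishing using matrix factorisations of the Casimir element. In the resulting category, Weyl modules whose Casimir eigenvalues differ modulo $p^2$ become orthogonal, and the leading term of a simple character is then all that we need to know about it. The higher homotopies used here are due to Shamash \cite{Shamash} and Eisenbud \cite{Eisenbud}. The orthogonality is analogous to the separation of modules by their supports over a complete intersection \cite{AB}, and to the link between central elements and equivariant localisation found for Koszul algebras in \cite{BLPPW}.

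Section \ref{S:prelim} recalls the results that we quote. The main theorem is proved in Section \ref{S:few}, and applied to blocks of Abelian defect in Section \ref{S:abelian}.

\section{Preliminaries} \label{S:prelim}

We refer to \cite{Benson} for complexities, to \cite{JK} for symmetric groups and to \cite{Donkin,Green,Jantzen} for Schur algebras. The field $\F$ is algebraically closed of characteristic $p>0$, and modules over $\F$-algebras are finite-dimensional.

\subsection{Complexities}
Let $H$ be a finite group and $M$ an $\F H$-module with minimal projective resolution $P_\bullet$. The \emph{complexity} $c_H(M)$ is the least integer $c\geq 0$ such that $\dim P_i=O(i^{c-1})$. For an elementary Abelian $p$-group $E$ of rank $k$, we write $V_E^\#(M)\subseteq\F^k$ for Carlson's rank variety of $M$.

\begin{thm} \label{T:complexity}
Let $M$ be an $\F H$-module.
\begin{enumerate}
\item Complexity does not increase on passing to a direct summand or restricting to a subgroup, and it is unchanged on restricting to a Sylow $p$-subgroup.
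\item $\sum_{i\leq m}\dim H^i(H,M)=O(m^{c})$ as $m\to\infty$, where $c=c_H(M)$.
\item If $M$ lies in a block, then $c_H(M)$ is at most the $p$-rank of a defect group of that block.
\item If $E\leq H$ is elementary Abelian of rank $k$, then $c_E(M)=\dim V_E^\#(M)$. If this equals $k$ and $M$ is indecomposable, then $E$ is contained in a vertex of $M$.
\end{enumerate}
\end{thm}

\subsection{Partitions}
We write $l(\lambda)$ for the number of non-zero parts of a partition $\lambda$, $\lambda'$ for its conjugate and $\unrhd$ for the dominance order. A partition is \emph{$p$-regular} if no $p$ of its non-zero parts are equal, and \emph{$p$-restricted} if its conjugate is $p$-regular.

For $d\geq l(\lambda)$, the $\beta$-numbers of $\lambda$ are $\beta_a(\lambda)=\lambda_a+d-a$ for $1\leq a\leq d$. We display them as beads on an abacus whose runner $j$, for $0\leq j<p$, carries the positions congruent to $j$ modulo $p$. Pushing all beads to the top gives the $p$-core of $\lambda$. Runner $j$ on its own displays a partition $\lambda^{(j)}$. These partitions are the components of the \emph{$p$-quotient} of $\lambda$, and the sum of their sizes is the $p$-weight. Changing $d$ permutes the components. Conjugating $\lambda$ conjugates its $p$-core and, up to order, the components.

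Given a $p$-core $\kappa$ and a large $d$, let $h_0<h_1<\dots<h_{p-1}$ be the first vacant positions on the $p$ runners in the display of $\kappa$. If $\lambda$ has $p$-core $\kappa$, let $\lambda^{[j]}$ be its component on the runner containing $h_j$.

\begin{lem} \label{L:abacus}
A partition $\lambda$ with $p$-core $\kappa$ satisfies $l(\lambda)<l(\kappa)+p$ if and only if $l(\lambda^{[j]})\leq\lceil (h_j-h_0)/p\rceil$ for all $0\leq j<p$. In this case $\lambda^{[0]}$ is empty and $\lambda$ is $p$-regular.
\end{lem}

\begin{proof}
The first vacant position in the display of $\lambda$ is $d-l(\lambda)$, and in particular $h_0=d-l(\kappa)$. On the runner containing $h_j$, the first vacant position for $\lambda$ is $h_j-p\,l(\lambda^{[j]})$. So $l(\lambda)<l(\kappa)+p$ if and only if $h_j-p\,l(\lambda^{[j]})>h_0-p$ for all $j$, which is the stated condition.

Now assume this condition. Any $p$ equal non-zero parts would give $p$ consecutive beads after the first vacant position, hence after $h_0-p$. One of them would occupy a position $h_0+ip$ with $i\geq0$. This is impossible, as $\lambda^{[0]}$ is empty.
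\end{proof}

\subsection{Symmetric groups}
The simple $\F\sym{n}$-modules $D^\lambda$ are labelled by the $p$-regular partitions of $n$, and the blocks by $p$-cores. The defect groups of a block of weight $w$ are conjugate to the Sylow $p$-subgroups of $\sym{pw}$. They have $p$-rank $w$, and are Abelian precisely when $w<p$. The number of simple modules in the block is the number of $(p-1)$-tuples of partitions of total size $w$. We write $E_w$ for a subgroup of $\sym n$ generated by $w$ disjoint $p$-cycles.

\subsection{Symmetric functions}
Let $\Lambda$ be the ring of symmetric functions over $\mathbb{Q}$, with the inner product $\langle\ ,\ \rangle$ for which the Schur functions $s_\mu$ are orthonormal. We denote the power sums by $\psi_k$. For a $p$-core $\rho$, let $\Lambda_\rho$ be the span of those $s_\mu$ for which $\mu$ has $p$-core $\rho$. Fix the number of beads modulo $p$, and let $\x_0,\dots,\x_{p-1}$ be independent sets of variables. The following goes back to Littlewood (see \cite[\S2.7]{JK} and \cite[Chapter I]{Macdonald}).

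\begin{thm} \label{T:Littlewood}
There are signs $\epsilon(\mu)$, with $\epsilon(\rho)=1$, such that the linear isomorphism
\[
\Lambda_\rho\to\Lambda(\x_0)\otimes\dots\otimes\Lambda(\x_{p-1}),\qquad s_\mu\mapsto\epsilon(\mu)\prod_{j=0}^{p-1}s_{\mu^{(j)}}(\x_j),
\]
turns multiplication by $\psi_{pk}$ into multiplication by $\sum_j\psi_k(\x_j)$, for all $k\geq1$.
\end{thm}

Indeed, by the Murnaghan--Nakayama rule $\psi_{pk}$ moves one bead $k$ steps down its runner, and up to a constant $\epsilon(\mu)$ is the sign of the permutation that sorts the $\beta$-numbers of $\mu$ by runner. We use this isomorphism as an identification.

\subsection{Schur algebras}
Let $V=\F^d$ and $G=\GL(V)$. By a $G$-module we mean a polynomial one. Those of degree $m$ are the modules over the Schur algebra $S(d,m)$, and for $m\leq d$ we regard their characters as elements of $\Lambda$. We write $\Delta(\mu)$ for the Weyl module, $L(\mu)$ for its simple head and $P(\mu)$ for its projective cover, so that $\ch\Delta(\mu)=s_\mu$. The Frobenius twist of $Y$ is $Y^{(1)}$. Its character is obtained from $\ch Y$ by replacing each $\psi_k$ with $\psi_{pk}$, and the Lie algebra of $G$ acts on it as zero.

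\begin{thm} \label{T:Schur}
Let $m\leq d$.
\begin{enumerate}
\item The algebra $S(d,m)$ is quasi-hereditary for the dominance order, and so has finite global dimension. The composition factors $L(\nu)$ of $\rad\Delta(\mu)$ satisfy $\nu\lhd\mu$, and $\Ext^*(\Delta(\mu),L(\nu))=0$ unless $\nu\unrhd\mu$. If $P$ is projective, then $\dim\Hom(P,M)=\langle\ch P,\ch M\rangle$.
\item $L(\mu)$ and $L(\nu)$ lie in the same block if and only if $\mu$ and $\nu$ have the same $p$-core.
\item Let $\Pi$ be a set of $k$ partitions in one block, closed downwards in that block under dominance. If all composition factors of $M$ are labelled by elements of $\Pi$, then $\Ext^i(M,M)=0$ for $i>2k-2$.
\item $\Delta(\mu)\otimes\Delta(\nu)$ has a filtration by Weyl modules $\Delta(\pi)$ with $\pi\supseteq\mu$.
\item If $\mu$ is $p$-restricted, then $L(\mu)\otimes V^{(1)}\cong L(\mu+(p))$.
\item $V^{\otimes m}$ is projective, and its indecomposable summands are the $P(\mu)$ with $\mu$ $p$-restricted. Their characters have the same span as the products $\psi_{k_1}\cdots\psi_{k_r}$ of degree $m$ with every $k_i$ prime to $p$. Moreover $\ch P(\mu)-s_\mu$ is a combination of the $s_\nu$ with $\nu\rhd\mu$.
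\item If $\lambda$ is a $p$-regular partition of $m$, then $\Hom_G(V^{\otimes m},L(\lambda'))\cong D^\lambda\otimes\sgn$.
\end{enumerate}
\end{thm}

Part (iii) combines the bound of Dlab and Ringel \cite{DR} on the global dimension of a quasi-hereditary algebra with the fact that truncation to $\Pi$ preserves extension groups \cite[Appendix]{Donkin}. If $\rho$ is a $p$-core, then (ii) and (vi) show that $L(\rho)=\Delta(\rho)=P(\rho)$ is a direct summand of $V^{\otimes|\rho|}$.

\section{Partitions with few parts} \label{S:few}

In this section, we prove our main theorem. We fix a $p$-core $\rho$ and an integer $w\geq1$, put $n=|\rho|+pw$, and choose $d\geq n$. The argument depends on the following proposition, in which the number of parts is unrestricted.

\begin{prop} \label{P:nonvanishing}
Let $\tau$ be a partition with $p$-core $\rho$ and $p$-weight $w$, and suppose that every component of its $p$-quotient is $p$-restricted. Then
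\[
\Ext^*_{S(d,n)}\bigl(L(\rho)\otimes(V^{(1)})^{\otimes w},\,L(\tau)\bigr)\neq0.
\]
\end{prop}

We postpone its proof until we have drawn the consequences for complexities.

Let $\D$ be the bounded derived category of $G$-modules. We use homological degrees, so that $M[i]$ has its homology in degree $i$. Let $\J$ be the triangulated subcategory generated by the $\Delta(\mu)$ with $\mu_1\geq\rho_1+p$, and let $\Q=\D/\J$ be the Verdier quotient. Put $t=2p-2$.

\begin{lem} \label{L:quotient}
\hfill
\begin{enumerate}
\item Tensoring with any object of $\D$ preserves $\J$, and so induces a functor on $\Q$.
\item If every composition factor $L(\nu)$ of a module $Y$ has $\nu_1<\rho_1+p$, then $\Hom_\D(Z,Y[i])=\Hom_\Q(Z,Y[i])$ for all $Z$ and $i$.
\item Let $X=L(\rho)\otimes V^{(1)}$. Then $\Hom_\Q(X,X[i])=0$ for all $i\geq t$.
\end{enumerate}
\end{lem}

\begin{proof}
The Weyl modules generate $\D$, so (i) follows from Theorem \ref{T:Schur}(iv). In (ii), Theorem \ref{T:Schur}(i) shows that there is no non-zero morphism from an object of $\J$ to a shift of $Y$, and the claim follows.

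For (iii), put $\sigma=\rho+(p)$, so that $X\cong L(\sigma)$ by Theorem \ref{T:Schur}(v). Let $R=\rad\Delta(\sigma)$. Since $\Delta(\sigma)\in\J$, we have $X\cong R[1]$ in $\Q$. Exactly $p$ partitions have $p$-core $\rho$ and $p$-weight $1$, and each of them contains $\rho$. Hence the $p-1$ partitions other than $\sigma$ have first part less than $\rho_1+p$. They are closed downwards in their block, and they include the labels of all composition factors of $R$. By (ii) and Theorem \ref{T:Schur}(iii),
\[
\Hom_\Q(X,X[i])\cong\Ext^i(R,R)=0\qquad\text{for } i>2p-4.\qedhere
\]
\end{proof}

Let $Q$ be a projective resolution of the trivial $\F\sym p$-module, and let
\[
U=V^{\otimes p}\otimes_{\F\sym p}Q .
\]
This is a complex of $G$-modules whose terms are summands of direct sums of copies of $V^{\otimes p}$. Its homology is well known.

\begin{lem} \label{L:homology}
For $i>0$, we have $H_i(U)\cong V^{(1)}$ if $i\equiv0$ or $-1\pmod t$, and $H_i(U)=0$ otherwise.
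\end{lem}

\begin{proof}
The weight spaces of $V^{\otimes p}$ are permutation modules on Young subgroups of $\sym p$. Those whose weights are permutations of $(p,0,\dots,0)$ are trivial modules, and the others are projective. So $\ch H_i(U)=\dim H_i(\sym p,\F)\cdot\psi_p$. This dimension is $1$ if $i\equiv0$ or $-1\pmod t$ and $0$ otherwise, and $\psi_p$ is the character of the simple module $V^{(1)}$.
\end{proof}

For $m\geq1$, let $U_m$, $U_m^+$ and $K_m$ be the canonical truncations of $U$ that retain the homology in the degrees $[0,mt]$, $[1,mt]$ and $[mt-1,mt]$ respectively, and put $U_0^+=0$. There are distinguished triangles
\begin{gather}
K_m\to U_m^+\to U_{m-1}^+\to K_m[1], \label{E:tower}\\
V^{(1)}[mt]\to K_m\to V^{(1)}[mt-1]\to V^{(1)}[mt+1]. \label{E:K}
\end{gather}

\begin{prop} \label{P:split}
In $\Q$ we have
\[
L(\rho)\otimes(U_m^+)^{\otimes w}\cong\bigoplus_{1\leq j_1,\dots,j_w\leq m}L(\rho)\otimes K_{j_1}\otimes\dots\otimes K_{j_w}.
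\]
\end{prop}

\begin{proof}
Tensor \eqref{E:tower} with $L(\rho)$. The object $L(\rho)\otimes U_{m-1}^+$ is an iterated extension of objects $X[a]$ with $a\leq(m-1)t$, while $L(\rho)\otimes K_m[1]$ is an extension of objects $X[b]$ with $b\geq mt$. By Lemma \ref{L:quotient}(iii), the connecting morphism is zero in $\Q$. Induction on $m$ gives
\[
L(\rho)\otimes U_m^+\cong\bigoplus_{j=1}^mL(\rho)\otimes K_j\quad\text{in }\Q.
\]
By Lemma \ref{L:quotient}(i), we may tensor this isomorphism with any object of $\D$. As the tensor product is symmetric, we can apply it to each of the $w$ factors in turn.
\end{proof}

\begin{thm} \label{T:main}
Let $\lambda$ be a partition of $n$ with $p$-core $\kappa$ and $p$-weight $w$. Suppose that
\begin{itemize}
\item[(a)] $l(\lambda)<l(\kappa)+p$, and
\item[(b)] every component of the $p$-quotient of $\lambda$ is $p$-regular.
\end{itemize}
Then $\lambda$ is $p$-regular and $c_{\sym n}(D^\lambda)=w$. Furthermore, $V^\#_{E_w}(D^\lambda)=\F^w$, and $E_w$ is contained in a vertex of $D^\lambda$.
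\end{thm}

\begin{proof}
The partition $\lambda$ is $p$-regular by Lemma \ref{L:abacus}, and $c_{\sym n}(D^\lambda)\leq w$ by Theorem \ref{T:complexity}(iii). By Theorem \ref{T:complexity}(i,iv), it remains to prove that $c_{E_w}(D^\lambda)\geq w$, and we may assume $w\geq1$.

Take $\rho=\kappa'$ and $\tau=\lambda'$. By (a) we have $\tau_1<\rho_1+p$, and by (b) Proposition \ref{P:nonvanishing} applies to $\tau$. For an object $Z\in\D$ of degree $pw$, put
\[
e^i(Z)=\dim\Hom_\D(L(\rho)\otimes Z,\,L(\tau)[i]).
\]
Let $g$ be the global dimension of $S(d,n)$. If the homology of $Z$ lies in the degrees $[a,b]$, then $e^i(Z)=0$ unless $a\leq i\leq b+g$.

We claim that for all $j_1,\dots,j_w\geq1$,
\begin{equation} \label{E:claim}
e^i(K_{j_1}\otimes\dots\otimes K_{j_w})\neq0\quad\text{for some } i\leq t(j_1+\dots+j_w)+g.
\end{equation}
Only the non-vanishing needs proof. Suppose that $Z$ has degree $p(w-1)$ and that $e^i(Z\otimes K_j)=0$ for all $i$. Then \eqref{E:K} gives $e^i(Z\otimes V^{(1)})=e^{i+2}(Z\otimes V^{(1)})$ for all $i$. Almost all of these numbers are zero, so all of them are. If \eqref{E:claim} failed, we could therefore replace the factors $K_j$ by $V^{(1)}$ one at a time, and contradict Proposition \ref{P:nonvanishing}.

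By Lemma \ref{L:quotient}(ii), $e^i(Z)$ depends only on the isomorphism class of $L(\rho)\otimes Z$ in $\Q$. For large $m$ there are $\binom{m-g}{w}$ tuples of positive integers with $j_1+\dots+j_w\leq m-g$. So Proposition \ref{P:split} and \eqref{E:claim} give
\[
\sum_{i\leq mt}e^i\bigl((U_m^+)^{\otimes w}\bigr)\geq\binom{m-g}{w}.
\]
Let $C_m$ be the cone of $(U_m^+)^{\otimes w}\to U_m^{\otimes w}$. By the K\"unneth formula, its total homology is a direct sum of $(2m+1)^w-(2m)^w$ modules of the form $H_0(U)^{\otimes a}\otimes(V^{(1)})^{\otimes(w-a)}$. These come from a finite list independent of $m$, so $\sum_ie^i(C_m)=O(m^{w-1})$. Consequently
\begin{equation} \label{E:growth}
\sum_{i\leq mt}e^i(U_m^{\otimes w})\geq\binom{m-g}{w}-O(m^{w-1}).
\end{equation}

Now let $H=(\sym p)^w$ act on the last $pw$ letters, and let
\[
N=\Hom_G(L(\rho)\otimes V^{\otimes pw},\,L(\tau)).
\]
Since $L(\rho)$ is a summand of $V^{\otimes|\rho|}$, Theorem \ref{T:Schur}(vii) shows that $N$ is a summand of the restriction of $D^\lambda\otimes\sgn$ to $H$. Also, $L(\rho)\otimes U^{\otimes w}$ is a complex of projective $S(d,n)$-modules, and
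\[
\Hom_G(L(\rho)\otimes U^{\otimes w},\,L(\tau))\cong\Hom_{\F H}(Q^{\otimes w},N)
\]
has cohomology $H^*(H,N)$. The map $U^{\otimes w}\to U_m^{\otimes w}$ is surjective on homology, with kernel in degrees greater than $mt$. Hence $\dim H^i(H,N)=e^i(U_m^{\otimes w})$ for $i\leq mt$. By \eqref{E:growth} and Theorem \ref{T:complexity}(ii), we get $c_H(N)\geq w$. Finally, $E_w$ may be taken to be a Sylow $p$-subgroup of $H$, and it acts trivially on $\sgn$. Thus $c_{E_w}(D^\lambda)\geq w$.
\end{proof}

\begin{cor} \label{C:few}
Let $\lambda$ be a partition of $n$ with fewer than $p$ parts. Then $c_{\sym n}(D^\lambda)$ equals the $p$-weight of $\lambda$.
\end{cor}

\begin{proof}
Condition (a) of Theorem \ref{T:main} is clear. A non-zero part of a component of the $p$-quotient comes from a bead with a vacant position above it, and such a bead also gives a non-zero part of $\lambda$. So each component has fewer than $p$ parts, and (b) holds.
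\end{proof}

\begin{rem}
Neither hypothesis of Theorem \ref{T:main} can be omitted. For $p$ odd and $w\geq2$, the partition $((w-1)p+1,1^{p-1})$ has empty $p$-core and a single non-empty component $(w)$. It misses (a) by one, and its simple module has complexity less than $w$ \cite[Proposition 3.7]{LT}. For $p=2$, the partition $(3,2)$ satisfies (a) but has the component $(1,1)$. Its weight is $2$, whereas $D^{(3,2)}$ has complexity $1$ \cite[Theorem A]{Jiang}.
\end{rem}

We now prepare the proof of Proposition \ref{P:nonvanishing}. For $0\leq v\leq w$, let $A_v$ be the block of $S(d,|\rho|+pv)$ with $p$-core $\rho$. All $\beta$-numbers and $p$-quotients are taken with $d$ beads.

Let $e_2$ denote the second elementary symmetric polynomial, and let $E_{ab}$ be the matrix units in $\mathfrak{gl}_d(\Z)$. In the enveloping algebra of $\mathfrak{gl}_d(\Z)$, consider the Capelli element
\[
z=\sum_{a<b}\bigl((E_{aa}+d-a)(E_{bb}+d-b)-E_{ba}E_{ab}\bigr)-e_2(\beta(\rho)).
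\]
It is central, because its double plus the Casimir element $\sum_{a,b}E_{ab}E_{ba}$ is a polynomial in $\sum_aE_{aa}$. It therefore defines a central element of each integral Schur algebra. On the integral Weyl module of highest weight $\mu$ it acts as the integer
\[
z(\mu)=e_2(\beta(\mu))-e_2(\beta(\rho)).
\]

\begin{Def}
The \emph{colour} of a partition $\mu$ with $p$-core $\rho$ is
\[
\gamma(\mu)=\sum_{j=0}^{p-1}j\,|\mu^{(j)}|\in\Z/p\Z.
\]
An element of $\Lambda_\rho$ has colour $\gamma$ if it is a combination of those $s_\mu$ with $\gamma(\mu)=\gamma$.
\end{Def}

Moving the bead $\beta_a$ one step down its runner increases $e_2(\beta)$ by $p(\sum_b\beta_b-\beta_a)$, and leaves $\sum_b\beta_b$ unchanged modulo $p$. So if $\mu$ has $p$-core $\rho$ and $p$-weight $v$, then
\begin{equation} \label{E:congruence}
z(\mu)\equiv p\Bigl(v\sum_b\beta_b(\rho)-\gamma(\mu)\Bigr)\pmod{p^2}.
\end{equation}
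In particular, $z$ annihilates all Weyl modules and all simple modules of $A_v$.

\begin{Def}
A \emph{factorisation} over $A_v$ is a $\Z/2$-graded $A_v$-module $Z=Z_0\oplus Z_1$ with an odd endomorphism $\partial$ such that $\partial^2=z$. Its character is $\ch Z=\ch Z_0-\ch Z_1$. It is \emph{projective} if its underlying module is. A module annihilated by $z$ is regarded as a factorisation with $Z_1=0$.
\end{Def}

For two factorisations, $\Hom_{A_v}(Z,Z')$ is a $\Z/2$-graded complex with differential $f\mapsto\partial f-(-1)^{|f|}f\partial$, and the resulting homotopy category is triangulated. Let $\Fac_v$ be its Verdier quotient by the triangulated subcategory generated by the totalisations of short exact sequences of factorisations. This is the absolute derived category of factorisations (see \cite{EP}), and in it short exact sequences give distinguished triangles. Put
\[
\HH(Z,Z')=\Hom_{\Fac_v}(Z,Z')\oplus\Hom_{\Fac_v}(Z,Z'[1]),
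\]
and let $\chi(Z,Z')$ be the dimension of the first summand minus that of the second. If $P$ is a projective factorisation, then $\Hom_{A_v}(P,-)$ sends such totalisations to acyclic complexes. Hence $\HH(P,Z')$ is the homology of $\Hom_{A_v}(P,Z')$.

\begin{lem}[\cite{Shamash,Eisenbud}] \label{L:homotopies}
Let $y$ be a central element of a ring $B$, and let $M$ be a $B$-module annihilated by $y$. Let $P_\bullet$ be a finite projective resolution of $M$ with differential $\partial_0$. Then there are $B$-linear maps $\partial_k\colon P_\bullet\to P_{\bullet+2k-1}$ for $k\geq1$ such that $(\sum_{k\geq0}\partial_k)^2=y$.
\end{lem}

\begin{proof}
Let $\partial_1$ be a null-homotopy of $y$. Suppose that $k\geq2$ and that $s=\sum_{i<k}\partial_i$ satisfies $s^2=y+\omega+(\text{terms of higher degree})$, where $\omega$ has degree $2k-2$. As $s$ commutes with $s^2$, the map $\omega$ commutes with $\partial_0$. It has positive degree, so it is null-homotopic. Choose $\partial_k$ with $\partial_0\partial_k+\partial_k\partial_0=-\omega$, and continue.
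\end{proof}

\begin{lem} \label{L:factorisations}
Let $M$ be an $A_v$-module annihilated by $z$.
\begin{enumerate}
\item Let $P$ be a factorisation obtained from a finite projective resolution of $M$ as in Lemma \ref{L:homotopies}. Then the augmentation $P\to M$ is an isomorphism in $\Fac_v$.
\item If $L$ is simple and $\Ext^*_{A_v}(M,L)=0$, then $\HH(M,L)=0$.
\item The triangulated category $\Fac_v$ is generated by the simple modules, and also by the Weyl modules.
\item Isomorphic objects of $\Fac_v$ have the same character, and $\chi(Z,Z')=\langle\ch Z,\ch Z'\rangle$ for all $Z,Z'$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The kernel $Z$ of the augmentation is a factorisation with a finite $\Z$-grading, on which $\partial_0$ is exact. Let $Z_{\mathrm{top}}$ be its highest non-zero term. On $Z_{\mathrm{top}}$, the map $\partial$ equals $\partial_0$ and is injective. So $Z_{\mathrm{top}}\oplus\partial_0Z_{\mathrm{top}}$ is a contractible subfactorisation, stable under every $\partial_k$. The quotient has the same properties as $Z$ and is shorter. By induction $Z$ is zero in $\Fac_v$.

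(ii) Use the minimal resolution in (i). The hypothesis then says that $\Hom_{A_v}(P,L)=0$.

(iii) The radical series of a factorisation consists of subfactorisations, and $\partial^2=0$ on each layer. Each layer is an extension of $\ker\partial$ and the quotient by $\ker\partial$, both of which are semisimple with zero differential. So the simple modules generate $\Fac_v$. Since $z$ annihilates $\Delta(\mu)$, induction on the dominance order shows that each $L(\mu)$ lies in the subcategory generated by the Weyl modules.

(iv) If $P$ is projective, then $\chi(P,Z')=\langle\ch P,\ch Z'\rangle$ by Theorem \ref{T:Schur}(i). By (i), every simple character is of the form $\ch P$. So $\ch Z'$ is determined by the numbers $\chi(P,Z')$, and these depend only on the isomorphism class of $Z'$. The projective factorisations form a full triangulated subcategory of $\Fac_v$, so by (i) and (iii) every object is isomorphic to one of them. The formula follows.
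\end{proof}

\begin{lem} \label{L:orthogonal}
Let $\mu$ and $\nu$ have $p$-core $\rho$ and $p$-weight $v$. If $\gamma(\mu)\neq\gamma(\nu)$, then $\HH(\Delta(\mu),\Delta(\nu))=0$.
\end{lem}

\begin{proof}
Let $\OO$ be the ring of Witt vectors of $\F$, and let $\tilde A$ be the block of the Schur algebra over $\OO$ that lifts $A_v$. The Weyl lattice $\Delta_\OO(\mu)$ has a finite resolution $\tilde P$ by finitely generated projective $\tilde A$-modules, since $\Delta(\mu)$ has finite projective dimension. It is annihilated by $z-z(\mu)$. So Lemma \ref{L:homotopies} provides an operator $\tilde\partial$ on $\tilde P$ with $\tilde\partial^2=z-z(\mu)$. Reducing modulo $p$, we obtain a factorisation $P$ as in Lemma \ref{L:factorisations}(i), isomorphic to $\Delta(\mu)$ in $\Fac_v$.

Consider the free $\OO$-module $C=\Hom_{\tilde A}(\tilde P,\Delta_\OO(\nu))$, with the operator $\delta\colon f\mapsto f\tilde\partial$. Then $C/pC=\Hom_{A_v}(P,\Delta(\nu))$, and $\delta$ induces its differential up to signs. By \eqref{E:congruence},
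\[
\delta^2=z(\nu)-z(\mu)=pu
\]
for a unit $u$ of $\OO$. In particular, $\delta$ is injective. If $\delta f=pf'$, then $\delta(f-u^{-1}\delta f')=0$, and so $f=\delta(u^{-1}f')$. Therefore $C/pC$ is acyclic.
\end{proof}

\begin{cor} \label{C:colours}
Every object $Z$ of $\Fac_v$ is a direct sum $\bigoplus_{\gamma\in\Z/p\Z}Z^\gamma$, in which $\ch Z^\gamma$ is the part of $\ch Z$ of colour $\gamma$.
\end{cor}

\begin{proof}
Let $\Fac_v^\gamma$ be the triangulated subcategory generated by the Weyl modules of colour $\gamma$. By Lemma \ref{L:orthogonal}, there are no non-zero morphisms between two different such subcategories. Hence the objects isomorphic to some $\bigoplus_\gamma Z^\gamma$ with $Z^\gamma\in\Fac_v^\gamma$ are closed under shifts and cones. By Lemma \ref{L:factorisations}(iii), every object is of this form. If $\gamma(\mu)\neq\gamma$, then $\langle\ch Z^\gamma,s_\mu\rangle=\chi(Z^\gamma,\Delta(\mu))=0$. So $\ch Z^\gamma$ has colour $\gamma$.
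\end{proof}

\begin{proof}[Proof of Proposition \ref{P:nonvanishing}]
Let $Y$ be a $G$-module of degree $k$, where $v+k\leq w$. By Theorem \ref{T:Littlewood}, multiplication by $\ch Y^{(1)}$ preserves $\Lambda_\rho$, so $-\otimes Y^{(1)}$ takes $A_v$-modules to $A_{v+k}$-modules. The Lie algebra acts as zero on $Y^{(1)}$, so $z$ acts on $M\otimes Y^{(1)}$ as $z\otimes1$. Therefore this exact functor takes factorisations to factorisations, and induces an additive functor $\Fac_v\to\Fac_{v+k}$.

In particular, $M_v=L(\rho)\otimes(V^{(1)})^{\otimes v}$ is annihilated by $z$, and is an object of $\Fac_v$. Let $W_v\subseteq\Lambda_\rho$ be the span of the characters of its direct summands in $\Fac_v$. By Corollary \ref{C:colours}, $W_v$ contains the part of each colour of each of its elements. If $Y$ is a summand of $V^{\otimes k}$, then $M_v\otimes Y^{(1)}$ is a summand of $M_{v+k}$, and hence $W_v\cdot\ch Y^{(1)}\subseteq W_{v+k}$. By Theorem \ref{T:Schur}(vi) and Theorem \ref{T:Littlewood}, it follows that
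\begin{equation} \label{E:raise}
W_v\cdot\sum_{j=0}^{p-1}\psi_k(\x_j)\subseteq W_{v+k}\qquad\text{whenever } p\nmid k.
\end{equation}

We claim that $W_v$ contains every product $\psi_{k_1}(\x_{j_1})\cdots\psi_{k_r}(\x_{j_r})$ of degree $v$ in which all the $k_i$ are prime to $p$. The empty product is $\ch L(\rho)\in W_0$. Suppose that $\eta\in W_v$ is such a product, and that $p\nmid k$. As $\eta$ is homogeneous in each $\x_j$, it has a single colour $\gamma$, and $\eta\,\psi_k(\x_j)$ has colour $\gamma+jk$. These $p$ colours are distinct. So \eqref{E:raise} implies that each $\eta\,\psi_k(\x_j)$ lies in $W_{v+k}$, and the claim follows by induction.

Each $\tau^{(j)}$ is $p$-restricted, so the claim and Theorem \ref{T:Schur}(vi) show that
\[
\xi=\prod_{j=0}^{p-1}\bigl(\ch P(\tau^{(j)})\bigr)(\x_j)\in W_w.
\]
Now $\xi$ equals $\pm s_\tau$ plus a combination of those $s_\mu$ with $\mu\neq\tau$ and $\mu^{(j)}\unrhd\tau^{(j)}$ for all $j$. On the other hand, $\ch L(\tau)$ equals $s_\tau$ plus a combination of those $s_\mu$ with $\mu\lhd\tau$. No $\mu$ is of both kinds. Indeed, moving a node to a higher row, either in $\mu$ or in a component of its $p$-quotient, moves two beads apart by equal amounts, and so strictly increases $\sum_a\beta_a(\mu)^2$. This sum is thus larger than that of $\tau$ for $\mu$ of the first kind, and smaller for $\mu$ of the second. Hence $\langle\xi,\ch L(\tau)\rangle=\pm1$.

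It follows that some direct summand $Z$ of $M_w$ in $\Fac_w$ has $\langle\ch Z,\ch L(\tau)\rangle\neq0$. By Lemma \ref{L:factorisations}(iv) we have $\HH(Z,L(\tau))\neq0$, and so $\HH(M_w,L(\tau))\neq0$. Lemma \ref{L:factorisations}(ii) now gives $\Ext^*(M_w,L(\tau))\neq0$.
\end{proof}

\section{Abelian defect blocks} \label{S:abelian}

In this section, we specialise to blocks of weight $w<p$. Every component of a $p$-quotient then has size less than $p$, and is therefore $p$-regular. So Theorem \ref{T:main} takes the following form.

\begin{thm} \label{T:abelian}
Let $\lambda$ be a partition of $n$ with $p$-core $\kappa$ and $p$-weight $w<p$. If $l(\lambda)<l(\kappa)+p$, then $c_{\sym n}(D^\lambda)=w$.
\end{thm}

In the notation of Lemma \ref{L:abacus}, a block of weight $w$ is a Rouquier block precisely when $h_j-h_{j-1}>(w-1)p$ for all $1\leq j<p$. The conclusion of \cite[Theorem 3.3]{LT} needs only one of these inequalities.

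\begin{cor} \label{C:onegap}
Let $B$ be a block of weight $w$, where $1\leq w<p$. If
\[
h_1-h_0>(w-1)p\qquad\text{or}\qquad h_{p-1}-h_{p-2}>(w-1)p,
\]
then every simple module lying in $B$ has complexity $w$.
\end{cor}

\begin{proof}
Suppose that the first inequality holds. Then $\lceil(h_j-h_0)/p\rceil\geq w$ for all $j\geq1$. By Lemma \ref{L:abacus}, every partition $\lambda$ of the block with $\lambda^{[0]}$ empty is $p$-regular and satisfies the hypothesis of Theorem \ref{T:abelian}. These partitions correspond to the $(p-1)$-tuples of partitions of total size $w$, so they label all the simple modules of $B$.

Tensoring with $\sgn$ preserves complexities and conjugates the $p$-core, which reverses the sequence of differences $h_j-h_{j-1}$. This reduces the second case to the first.
\end{proof}

\begin{cor} \label{C:count}
Every block of weight $w$ has at least $\binom{w+p-2}{w}$ simple modules of complexity $w$. For fixed $w$, the proportion of simple modules in the block having complexity $w$ tends to $1$ as $p\to\infty$, uniformly in the block.
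\end{cor}

\begin{proof}
There are $\binom{w+p-2}{w}$ partitions $\lambda$ in the block for which $\lambda^{[0]}$ is empty and every other component has at most one part. By Lemma \ref{L:abacus}, Theorem \ref{T:main} applies to all of them, for any $w$. Both this number and the number of $(p-1)$-tuples of partitions of total size $w$ are polynomials in $p$ with leading term $p^w/w!$.
\end{proof}

\begin{rem}
The hardest step in the treatment of weight $2$ in \cite{LT} concerns the principal block of $\F\sym{2p}$. In the labelling used there, the partitions $[a,b]$ of this block with $b\geq2$ have fewer than $p$ parts, and the modules $D^{[a,1]}$ with $1\leq a\leq p-2$ are sign twists of modules of that kind. So Corollary \ref{C:few} gives their complexities directly, and can replace the computations in \cite[Proposition 4.7]{LT}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AB} L. L. Avramov and R.-O. Buchweitz, Support varieties and cohomology over complete intersections, \emph{Invent. Math.} 142 (2000), 285--318.

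\bibitem{Benson} D. J. Benson, \emph{Representations and cohomology II}, Cambridge University Press, 1991.

\bibitem{BLPPW} T. Braden, A. Licata, C. Phan, N. Proudfoot and B. Webster, Localization algebras and deformations of Koszul algebras, \emph{Selecta Math.} 17 (2011), 533--572.

\bibitem{CHN} F. R. Cohen, D. J. Hemmer and D. K. Nakano, On the cohomology of Young modules for the symmetric group, \emph{Adv. Math.} 224 (2010), 1419--1461.

\bibitem{DL} S. Danz and K. J. Lim, Signed Young modules and simple Specht modules, \emph{Adv. Math.} 307 (2017), 369--416.

\bibitem{DR} V. Dlab and C. M. Ringel, Quasi-hereditary algebras, \emph{Illinois J. Math.} 33 (1989), 280--291.

\bibitem{Donkin} S. Donkin, \emph{The $q$-Schur algebra}, London Math. Soc. Lecture Note Series 253, Cambridge University Press, 1998.

\bibitem{DEN} S. R. Doty, K. Erdmann and D. K. Nakano, Extensions of modules over Schur algebras, symmetric groups and Hecke algebras, \emph{Algebr. Represent. Theory} 7 (2004), 67--100.

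\bibitem{EP} A. I. Efimov and L. Positselski, Coherent analogues of matrix factorizations and relative singularity categories, \emph{Algebra Number Theory} 9 (2015), 1159--1292.

\bibitem{Eisenbud} D. Eisenbud, Homological algebra on a complete intersection, with an application to group representations, \emph{Trans. Amer. Math. Soc.} 260 (1980), 35--64.

\bibitem{Erdmann} K. Erdmann, Decomposition numbers for symmetric groups and composition factors of Weyl modules, \emph{J. Algebra} 180 (1996), 316--320.

\bibitem{Green} J. A. Green, \emph{Polynomial representations of $\GL_n$}, Lecture Notes in Math. 830, Springer, 1980.

\bibitem{HN} D. J. Hemmer and D. K. Nakano, Support varieties for modules over symmetric groups, \emph{J. Algebra} 254 (2002), 422--440.

\bibitem{JK} G. James and A. Kerber, \emph{The representation theory of the symmetric group}, Addison-Wesley, 1981.

\bibitem{Jantzen} J. C. Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Amer. Math. Soc., 2003.

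\bibitem{Jiang} Y. Jiang, On the complexities of some simple modules of symmetric groups, arXiv:1810.01144.

\bibitem{Lim} K. J. Lim, The complexity of the Specht modules corresponding to hook partitions, \emph{Arch. Math.} 93 (2009), 11--22.

\bibitem{LT} K. J. Lim and K. M. Tan, The complexities of some simple modules of the symmetric groups, \emph{Bull. Lond. Math. Soc.} 45 (2013), 497--510; arXiv:1108.1025.

\bibitem{LW} K. J. Lim and J. Wang, Small modules with interesting rank varieties, arXiv:2205.01978.

\bibitem{Macdonald} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{Shamash} J. Shamash, The Poincar\'e series of a local ring, \emph{J. Algebra} 12 (1969), 453--470.

\bibitem{Wang} J. Wang, On the rank varieties of some simple modules for symmetric groups, arXiv:2411.19243.

\bibitem{Williamson} G. Williamson, Schubert calculus and torsion explosion, \emph{J. Amer. Math. Soc.} 30 (2017), 1023--1046.

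\end{thebibliography}

\end{document}
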